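\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Hasse--Witt invariants and holomorphic periods]{Hasse--Witt invariants and holomorphic periods of Calabi--Yau families}
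\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hasse--Witt invariant $h_p$ of a family of Calabi--Yau varieties over $\Q$ with a point of maximally unipotent monodromy. The dimension and the number of parameters are arbitrary. Cao, Elmi and Movasati conjectured that $h_p$ has $q$-expansion $\pm1$, and that it is a truncation of the holomorphic period. We prove the first assertion for almost all $p$, and identify the sign with a quadratic character. The second assertion is false in general, and we determine exactly when it holds. For this we show that the order of $h_p$ along a divisor is given, up to a bounded error, by the common order of vanishing of the complex periods. As an application, we obtain a necessary and sufficient condition, in terms of local exponents, for the holomorphic period to satisfy the Lucas congruences.
\end{abstract}

\maketitle
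\tableofcontents

\section{Introduction}

The relation between periods and Frobenius was first seen in the Legendre family of elliptic curves. Up to sign, its Hasse invariant is the hypergeometric series ${}_2F_1(\frac12,\frac12;1;z)$ cut off at degree $p-1$, and Igusa \cite{I} used the hypergeometric equation to show that its zeros are simple. Manin and Katz explained why Hasse--Witt invariants satisfy Picard--Fuchs equations in general \cite{K1}, and Dwork \cite{Dw} lifted the relation to characteristic zero. Viewed as a modular form, the Hasse invariant has $q$-expansion $1$, a fact which underlies the theory of modular forms modulo $p$ \cite{K2}. In higher dimension, Huang, Lian, Yau and Yu \cite{HLYY} related Hasse--Witt matrices to truncated periods for hypersurfaces in toric and flag varieties; see also \cite{SW}.

The same phenomenon is known in combinatorics under the name of Lucas congruences. Gessel \cite{Ge} proved them for the Ap\'ery numbers. They were later established for constant terms of suitable Laurent polynomials \cite{SvS}\cite{MV}, for the sporadic Ap\'ery-like sequences \cite{MS}, for factorial ratios satisfying an explicit criterion \cite{Dg}, and for certain sequences attached to modular forms \cite{BTY}.

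Each of these results starts from an explicit family or an explicit formula. Recently Cao, Elmi and Movasati \cite[Conjecture 2]{CEM} proposed that both properties of the elliptic Hasse invariant, the $q$-expansion and the truncation formula, hold for every Calabi--Yau family with a point of maximally unipotent monodromy. They verified this for four hypergeometric families of threefolds, for the first $200$ primes and to order $200$. They also found that the resulting congruence fails for some members of a list of $545$ Calabi--Yau operators, and suggested that such a failure might rule out an underlying geometry. In this paper we settle both parts of the conjecture.

\bigskip

We first fix the notation. Let $m,n\geq1$, and let $\Delta\in\Q[z_1,\ldots,z_m]$ satisfy $\Delta(0)=1$. Put
\[S=\{\Delta\neq0\}\subset\A^m_\Q,\qquad U=S\setminus\{z_1\cdots z_m=0\}.\]
Let $\pi:X\to U$ be a smooth projective morphism with geometrically connected fibers of dimension $n$, and let $\al$ be a nowhere vanishing section of $\Omega^n_{X/U}$. Let $T_i$ be the local monodromy of $H^n(X_z,\Q)$ around $z_i=0$. We identify cycles with cohomology classes by Poincar\'e duality. {\it The following two conditions are in force everywhere below.}
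\begin{enumerate}
\item[(M1)] The $T_i$ are unipotent, and $(\sum_i\log T_i)^n\neq0$. The image of this operator is then a line, spanned by a cycle $\gamma_0$.
\item[(M2)] The period $\int_{\gamma_0}\al$ is holomorphic and nonzero at $z=0$.
\end{enumerate}
The second condition is a normalization, and can be achieved by multiplying $\al$ by a monomial. Dividing this period by its value at $0$, we get the {\it holomorphic period}
\[\varpi=\sum_{k\in\Z_{\geq0}^m}a_kz^k\in\Q[[z]],\qquad a_0=1.\]
Whenever the mirror map is mentioned, we also assume the rest of the usual definition of maximally unipotent monodromy \cite{Mo}.
\begin{enumerate}
\item[(M3)] The step $W_2$ of the monodromy weight filtration has a basis $\gamma_0,\ldots,\gamma_m$ with $(\log T_j)\gamma_i=\delta_{ij}\gamma_0$ for $1\leq i,j\leq m$.
\end{enumerate}
The {\it mirror map} is $q_i=c_i\exp\big(2\pi\sqrt{-1}\int_{\gamma_i}\al/\int_{\gamma_0}\al\big)$, where we choose the constant $c_i$ so that $q_i/z_i\to1$ as $z\to0$.

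``Almost all $p$'' means all primes outside a finite set. For almost all $p$ we can reduce $(X,\al)$ modulo $p$. Let $\eta$ be the basis of $R^n\pi_*\cO_X$ dual to $\al$. The absolute Frobenius sends $\eta$ to $h_p\eta$, and
\[h_p\in\F_p(z_1,\ldots,z_m)\]
is the {\it Hasse--Witt invariant}. It is regular on the reduction of $U$. The conjecture of \cite{CEM} consists of two assertions.
\begin{enumerate}
\item[(Q)] After substitution of the mirror map, $h_p\varpi^{p-1}$ is $p$-integral and congruent to $\pm1$.
\item[(T)] Up to sign, $h_p$ is the truncation $\varpi_{<p}=\sum_{k_1+\cdots+k_m<p}a_kz^k$.
\end{enumerate}

Assertion (Q) is proved in Section 3, in the following form.

\begin{thm}\label{qexp}
There is $D\in\Q^\times$ such that for almost all $p$ we have $\varpi\in\Z_p[[z]]$ and
\[h_p\,\varpi^{p-1}=\Big(\frac Dp\Big)\quad\text{in }\F_p[[z]].\]
Under {\rm(M3)}, the mirror map and its inverse have coefficients in $\Z_p$ for almost all $p$. Hence the same identity holds in $\F_p[[q]]$.
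\end{thm}

Rescaling the $q_i$ by algebraic constants affects only finitely many primes. If $\al$ is replaced by $\al/\sqrt D$, the constant becomes $1$, which is the form of the congruence in \cite[Conjecture 3]{CEM}. We do not consider the structure of the moduli space, which is the subject of \cite[Conjecture 1]{CEM}.

Assertion (T) depends on the behavior of the family away from the origin. Let $P$ be either $\PP^m$ or $(\PP^1)^m$, and let $E\subset P$ be a prime divisor over $\Q$ with local equation $t$. We introduce
\begin{equation}\label{rho}
\rho_E=\sup\Big\{\rho\ \Big|\ \int_\gamma\al=O(|t|^\rho)\text{ for every cycle }\gamma\Big\},
\end{equation}
where the estimate is taken in sectors at a general point of $E$. Thus $\rho_E$ is the common order of vanishing of all periods along $E$. It is a rational number, and it is zero if $E$ meets $U$. When $m=1$, it is the smallest local exponent at $E$ of the Picard--Fuchs operator, by which we mean the operator of least order annihilating the class of $\al$.

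The main result of Section 4 is

\begin{thm}\label{order}
For each $E$ there is a constant $C$ such that for almost all $p$, and for every irreducible component $E'$ of the reduction of $E$,
\[-(p-1)\rho_E\ \leq\ \ord_{E'}h_p\ \leq\ -(p-1)\rho_E+C.\]
If $m=1$, then for almost all $p$ we have $\ord_{E'}h_p=\lambda-p\rho_E$, where $\lambda$ is one of the local exponents at $E$ of the Picard--Fuchs operator.
\end{thm}

We say that $\varpi$ satisfies the {\it Lucas congruences} at $p$ if $a_{k+pl}\equiv a_ka_l\pmod p$ for all $k\in\{0,\ldots,p-1\}^m$ and $l\in\Z^m_{\geq0}$. In Section 5 we deduce

\begin{thm}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item $h_p=\pm\varpi_{<p}$ for almost all $p$;
\item $h_p=\pm\varpi_{<p}$ for infinitely many $p$;
\item $\rho_E\leq0$ for every prime divisor $E\subset\A^m$, and $\rho_E\leq1$ for the hyperplane at infinity of $\PP^m$.
\end{enumerate}
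The same equivalences hold for the Lucas congruences, with the hyperplane at infinity replaced by the $m$ divisors $z_i=\infty$ of $(\PP^1)^m$.
\end{thm}

So for a one-parameter family, (T) can be read off from the Riemann symbol of the Picard--Fuchs operator. In Appendix A we give families for which it fails for every choice of the coordinate and of the form $\al$. They include families of smooth threefolds with $h^{2,1}=1$.

Let us say how the proofs are related to earlier work. The use of Frobenius in Section 3 goes back to Dwork \cite{Dw} and Deligne \cite{D3}. Kontsevich, Schwarz and Vologodsky \cite{KSV}\cite{Vo} used it to prove integrality of the mirror map at almost all primes for one-parameter families, and we follow their method; see also \cite{Yu}. The sign is computed with Katz's expansion coefficients \cite{K3}. Vargas-Montoya \cite{VM} obtained relations $\varpi=A_p\varpi^{p^l}$, with $A_p$ rational, for operators with a Frobenius structure and maximally unipotent monodromy. The first inequality of Theorem \ref{order} is of the same kind as the pole bounds for Frobenius matrices in \cite{KT}. The main new point is the second inequality, which is what makes the condition in Theorem \ref{criterion} necessary.

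\section{Periods and Frobenius along the singularity}

Let $H=H^n_{dR}(X/U)$, with its Gauss--Manin connection $\nabla$, Hodge filtration $F$ and cup product $\la\ ,\ \ra$. The form $\al$ generates $F^n$, and $F^1=\al^\perp$. We write $\nabla_i$ for $\nabla_{z_i\partial/\partial z_i}$.

\subsection{The origin}
Let $\bar H$ be the canonical extension of $H$ to $S$, that is, the logarithmic extension with nilpotent residues \cite{D1}. It is functorial and defined over $\Q$, and the cup product extends to a perfect pairing on it. Let $V$ be its fiber at $0$, let $N_i$ be the endomorphism of $V$ induced by $\nabla_i$, and put $N=\sum N_i$. By Schmid's theorems \cite{Sch}, the $F^i$ extend to subbundles of $\bar H$. Moreover, they form a mixed Hodge structure on $V_\C$ together with the weight filtration $W$ of $N$, centered at $n$.

\begin{lem}\label{limit}
The operator $N^n$ has rank one. Its image is $W_0$, and its kernel is $W_{2n-1}=W_0^\perp$. The form $\al$ generates $F^n\bar H$ at $0$, and $\al(0)\notin W_{2n-1}$.
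\end{lem}

\begin{proof}
The Hodge types of $V$ lie in $[0,n]^2$. Hence $V=W_{2n}$, and $V/W_{2n-1}$ is of type $(n,n)$. The line $F^nV$ therefore surjects onto this quotient, which is nonzero by (M1). The assertions about $N^n$ now follow from the definition of $W$, since $N$ is skew for the pairing. It also follows that a local generator of $F^n\bar H$ has a period over $\gamma_0$ which is holomorphic and nonzero at $0$. By (M2), $\al$ is a unit multiple of such a generator.
\end{proof}

Our theorems do not change when $S$ is shrunk around $0$. So we may assume that $\bar H$ has a basis $x_1,\ldots,x_b$ such that $\la x_1,\al\ra=1$ and $x_2,\ldots,x_b$ is a basis of $F^1$.

Over any field $L$ of characteristic zero, there is a unique linear map $s:V_L\to\bar H\otimes L[[z]]$ such that
\begin{equation}\label{formal}
s(v)(0)=v,\qquad \nabla_is(v)=s(N_iv).
\end{equation}
This is the formal normal form of an integrable connection with nilpotent residues. It is determined degree by degree, because $k+\operatorname{ad}N$ is invertible for $k>0$. It is compatible with horizontal maps, and in particular with direct sums and with the pairing.

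Let $v_0\in W_0$ be the vector with $\la v_0,\al(0)\ra=1$, and put $e=s(v_0)$. Each $N_i$ is nilpotent and preserves the line $W_0$, so $e$ is horizontal. It is proportional to $\gamma_0$, and so
\[\varpi=\la e,\al\ra.\]
Under (M3) there are unique $v_1,\ldots,v_m\in W_2$ with $N_jv_i=\delta_{ij}v_0$ and $\la v_i,\al(0)\ra=0$. The multivalued section $(\log z_i)e-s(v_i)$ is horizontal, and we get
\begin{equation}\label{mirror}
q_i=z_i\exp g_i,\qquad g_i=-\la s(v_i),\al\ra/\varpi,\qquad g_i(0)=0.
\end{equation}

\subsection{Semistable charts}
Let $E\subset P$ be a prime divisor. Choose rational functions $t,w_2,\ldots,w_m$ which are \'etale coordinates at the generic point of $E$, with $t$ an equation of $E$.

\begin{defn}
A {\it chart} at $E$ consists of a smooth affine $\Q$-variety $B$, a morphism $\nu:B\to P$, a function $u$ on $B$ with $u^r=\nu^*t$ for some $r\geq1$, and a projective morphism $Y\to B$, subject to the following conditions.
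\begin{enumerate}
\item The map $(u,w_2,\ldots,w_m):B\to\A^m$ is \'etale, the divisor $B_0=\{u=0\}$ is irreducible and dominates $E$, and $\nu(B\setminus B_0)\subset U$.
\item Over $B\setminus B_0$, the family $Y$ is the pullback of $X$.
\item $Y\to B$ is semistable along $B_0$. That is, \'etale locally $Y$ has coordinates $y_0,\ldots,y_n,w_2,\ldots,w_m$ in which $u=y_0\cdots y_k$.
\end{enumerate}
\end{defn}

Charts exist. Indeed, we can apply the semistable reduction theorem \cite{KKMS} over the algebraic closure of $\Q(w_2,\ldots,w_m)$, descend to a finite extension, and spread out.

Let $H_B$ be the $n$-th relative logarithmic de Rham cohomology of $Y/B$. It is locally free, and it is the canonical extension of $\nu^*H$ across $B_0$ \cite{St}\cite{IKN}. In particular the cup product is perfect on $H_B$. After shrinking $B$ we may assume that $H_B$ is free and that
\begin{equation}\label{alpha}
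\nu^*\al=u^a\al',\qquad a\in\Z,
\end{equation}
where $\al'$ is a nowhere vanishing section of $H_B$.

\begin{lem}\label{exponent}
We have $\rho_E=a/r$.
\end{lem}

\begin{proof}
Let $T$ be the monodromy around $B_0$. Near a point of $B_0$, a holomorphic frame of $H_B$ is obtained from a multivalued horizontal frame by applying $\exp(-\log u\log T/2\pi\sqrt{-1})$. This matrix and its inverse are polynomials in $\log u$. Hence the largest absolute value of the periods of $\al'$ over a basis of cycles is bounded above and below by powers of $|\log u|$. The lemma follows, because $|u|^a=|t|^{a/r}$.
\end{proof}

The lemma is a logarithmic form of the principle that a class vanishes at a point exactly when all solutions vanish on it there. For tautological systems this principle is \cite[Theorem 2.1]{CHLY}.

\subsection{Frobenius}
Each argument below involves finitely many varieties, bundles, bases and identities over $\Q$. We spread them out over $\Z[1/M]$ for a suitable $M$, in such a way that the properties listed above persist and all Hodge and (logarithmic) de Rham cohomology modules are locally free. {\it From now on $p\nmid M$ and $p>\max(n,2)$.}

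We may assume that the reduction of $E$ is reduced, and that each of its components $E'$ is dominated by a component of the reduction of $B_0$. Along that component we have
\begin{equation}\label{ram}
\ord_u\nu^*f=r\ord_{E'}f,\qquad f\in\F_p(z).
\end{equation}

In characteristic $p$, the map $f\mapsto f^p$ is a morphism from $\cO$ to the de Rham complex. It induces a $p$-linear map $\varphi:R^n\pi_*\cO=H/F^1\to H$, which commutes with base change. Put
\[\xi_p=\varphi(\eta),\qquad\text{so that}\qquad h_p=\la\xi_p,\al\ra.\]

We need the following standard properties of crystalline cohomology. For (1) see \cite{BO} and \cite{Ma}. Part (2) follows from the functoriality of logarithmic crystalline cohomology and its comparison with the de Rham cohomology of a lifting \cite[\S6]{Ka}\cite[\S2]{HK}.

\begin{prop}\label{crys}
Let $A$ be a smooth $\Z_p$-algebra, and let $\sigma$ be a lift of Frobenius to its $p$-adic completion $\hat A$. Let $Y\to\Spec A$ be projective of relative dimension $n<p$, with geometrically connected fibers and locally free cohomology modules as above.
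\begin{enumerate}
\item If $Y$ is smooth over $A$, then $H^n_{dR}(Y/A)\otimes\hat A$ has a horizontal $\sigma$-linear endomorphism $\Phi$, compatible with base changes that respect $\sigma$. Modulo $p$, it is the projection to $H^n(Y,\cO)$ followed by $\varphi$. It sends $F^i$ into $p^iH^n_{dR}\otimes\hat A$, and
\[\la\Phi x,\Phi y\ra=p^n\sigma\la x,y\ra.\]
\item If $Y$ is semistable along a smooth relative divisor $u=0$, and $\sigma(u)=u^p$, then the endomorphism $\Phi$ over the completion of $A[1/u]$ preserves the logarithmic de Rham cohomology over $\hat A$.
\end{enumerate}
\end{prop}

For a chart, we take for $A$ the coordinate ring of $B$ over $\Z_p$. Since $(u,w_2,\ldots,w_m)$ is \'etale, there is a unique lift $\sigma$ with $\sigma(u)=u^p$ and $\sigma(w_j)=w_j^p$.

\section{The $q$-expansion of $h_p$}

We prove Theorem \ref{qexp} in this section. Put $R=\Z_p[z,1/\Delta]$ and $\Lambda=\Z_p[[z]]$, so that $\hat R\subset\Lambda$. Let $\sigma(z_i)=z_i^p$. Proposition \ref{crys} gives an endomorphism $\Phi$ of $H$ over the completion of $R[1/z_1\cdots z_m]$.

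\subsection{Frobenius at the origin}

\begin{lem}\label{regular}
The matrix of $\Phi$ in the basis $x_1,\ldots,x_b$ has entries in $\hat R$.
\end{lem}

\begin{proof}
Fix $i$ and $k$, and let $f$ be an entry of the matrix modulo $p^k$. It suffices to show that $f$ has no pole along $z_i=0$. Take a chart at this divisor, with $t=z_i$ and with the other $z_j$ as the coordinates $w$. We may assume that $\nu(B)\subset S$ and that the $w_j$ are units on $B$. Then $\nu$ respects the lifts of Frobenius. Since $T_i$ is unipotent, we have $H_B=\nu^*\bar H$. Proposition \ref{crys}(2) now gives $\nu^*f\in A/p^k$.

Suppose that $f=z_i^{-l}f_0$ with $l\geq1$, where $f_0$ is regular along $z_i=0$ and has a nonzero restriction to this divisor. Then $\nu^*f_0=u^{rl}\nu^*f$ vanishes modulo $u$. On the other hand, pullback from $z_i=0$ to $u=0$ is injective modulo $p$. Both rings are flat over $\Z_p$, so it is injective modulo $p^k$. This is a contradiction.
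\end{proof}

Thus $\Phi$ acts on $\bar H\otimes\Lambda$, and the properties in Proposition \ref{crys}(1) hold there. Horizontality reads $\nabla_i\Phi=p\Phi\nabla_i$. Let $\Phi_0$ be the induced endomorphism of $V_{\Q_p}$. It is invertible, since it multiplies the pairing by $p^n$, and it satisfies
\begin{equation}\label{NPhi}
N_i\Phi_0=p\Phi_0N_i.
\end{equation}
In particular $\Phi_0$ preserves $W$.

\begin{lem}\label{eigen}
We have $\Phi s(v)=s(\Phi_0v)$ for all $v\in V_{\Q_p}$. Moreover $\Phi e=\eps e$ with $\eps=\pm1$.
\end{lem}

\begin{proof}
By \eqref{NPhi}, the map $v\mapsto\Phi s(\Phi_0^{-1}v)$ satisfies \eqref{formal}. So it is equal to $s$. Let $\eps$ and $\eps'$ be the eigenvalues of $\Phi_0$ on the lines $W_0$ and $V/W_{2n-1}$. These lines are dual by Lemma \ref{limit}, so $\eps\eps'=p^n$. They are identified by $N^n$, so $\eps'=p^n\eps$ by \eqref{NPhi}. Therefore $\eps^2=1$.
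\end{proof}

\begin{lem}\label{fixed}
Let $\Psi$ be a $\sigma$-linear endomorphism of $\Lambda^k$. Suppose that $x\in\Q_p[[z]]^k$ satisfies $\Psi x=x$ and $x(0)\in\Z_p^k$. Then $x\in\Lambda^k$.
\end{lem}

\begin{proof}
The difference $x-\Psi^j(x(0))=\Psi^j(x-x(0))$ has no terms of degree less than $p^j$, and $\Psi^j(x(0))\in\Lambda^k$.
\end{proof}

\subsection{The holomorphic period}
The vector $v_0$ is $p$-integral for almost all $p$. Applying Lemma \ref{fixed} to $\Psi=\eps\Phi$, we get $e\in\bar H\otimes\Lambda$. Hence $\varpi$ is a unit of $\Lambda$.

Modulo $F^1$ we have $e=\varpi\eta$. So the equation $\Phi e=\eps e$ reduces modulo $p$ to $\varpi^p\xi_p=\eps e$. Pairing with $\al$, we find
\begin{equation}\label{key}
\boxed{\ \xi_p=\eps\,\varpi^{-p}e,\qquad h_p=\eps\,\varpi^{1-p}\ }\qquad\text{over }\F_p[[z]].
\end{equation}

\subsection{The mirror map}
Assume (M3), and fix $i$. By \eqref{NPhi}, the vector $\Phi_0v_i-\eps pv_i\in W_2$ is killed by every $N_j$. It is therefore equal to $\beta v_0$ for some $\beta\in\Q_p$. Put
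\[f=s(v_i)+g_ie.\]
By \eqref{mirror} we have $\la f,\al\ra=0$, so $f\in F^1\otimes\Q_p[[z]]$. Lemma \ref{eigen} gives
\begin{equation}\label{Phif}
\Phi f=\eps pf+\big(\beta+\eps(\sigma g_i-pg_i)\big)e.
\end{equation}

Since $\varpi$ is a unit, $\bar H\otimes\Lambda=\Lambda e\oplus(F^1\otimes\Lambda)$. Let $\mathrm{pr}$ be the projection to the second summand. As $\Phi$ is divisible by $p$ on $F^1$, the map $\Psi=\eps p^{-1}\mathrm{pr}\circ\Phi$ is an endomorphism of $F^1\otimes\Lambda$. By \eqref{Phif} it fixes $f$, and $f(0)=v_i$ is $p$-integral for almost all $p$. Lemma \ref{fixed} shows that $f\in F^1\otimes\Lambda$.

It follows that $\Phi f$ is divisible by $p$, and so the coefficient of $e$ in \eqref{Phif} lies in $p\Lambda$. Its constant term is $\beta$. Therefore
\[\sigma g_i-pg_i\in p\Lambda.\]
The Dieudonn\'e--Dwork lemma states that $\exp g\in\Lambda$ whenever $g\in\Q_p[[z]]$ satisfies $g(0)=0$ and $\sigma g-pg\in p\Lambda$; see \cite{KR} for several variables. Thus $q_i\in z_i(1+(z)\Lambda)$, and the inverse of the mirror map has coefficients in $\Z_p$ as well.

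\subsection{The sign}
It remains to see how $\eps=h_p(0)$ depends on $p$. Restricting the family to the line $z_1=\cdots=z_m$, we may assume that $m=1$. Take a chart at $z=0$.

By Lemma \ref{limit}, $\al$ extends to a relative logarithmic $n$-form on $Y$. In Steenbrink's description of the limit mixed Hodge structure \cite{St}, the map $F^nV\to V/W_{2n-1}$ is given by the residues at the points where $n+1$ branches of the special fiber meet. So $\al$ has a nonzero residue $c$ at one such point. In \'etale coordinates at this point, defined over a number field $L$, we have
\[u=y_0\cdots y_n,\qquad \al=g\,\omega,\qquad\omega=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_n}{y_n},\qquad g(0)=c.\]

Reduce modulo a prime of $L$ above $p$, with residue field $\kappa$. Where $u\neq0$, the relative Cartier operator is Serre dual to Frobenius on $R^n\pi_*\cO$. So it sends $\al$ to $h_p$ times the Frobenius twist of $\al$. Its inverse sends this twist to the class of $g^p\omega$. Hence $(g-h_pg^p)\omega$ is relatively exact on the part $u\neq0$ of an affine \'etale neighborhood of our point.

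Let $\diag:\kappa[[y]][1/u]\to\kappa((u))$ be the map which retains only the monomials that are powers of $u$. It is $\kappa((u))$-linear and commutes with $p$-th powers. It kills the images of the relative derivations $y_j\partial_{y_j}-y_0\partial_{y_0}$, and so it kills the coefficient of $\omega$ in a relatively exact form. Therefore
\[\diag g=h_p\,(\diag g)^p.\]
Setting $u=0$ gives $c=\eps c^p$ in $\kappa$. Thus $D=c^2$ reduces to an element of the prime field modulo almost every prime of $L$. By Chebotarev's theorem, $D\in\Q$. Finally $\eps\equiv D^{(p-1)/2}\pmod p$. Together with \eqref{key}, this proves Theorem \ref{qexp}. \qed

\section{A two-sided degree bound}

To prove Theorem \ref{order}, we shall compute the order of the vector $\xi_p$ along $E$ exactly. The function $h_p$ is only one coordinate of this vector, so it might have a much larger order. We rule this out by showing that every other coordinate is a derivative of $h_p$, by an operator which does not depend on $p$.

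\subsection{Derivatives of $h_p$}
Put $K=\Q(z_1,\ldots,z_m)$.

\begin{lem}\label{derivative}
There are differential operators $D_1,\ldots,D_b$ with coefficients in $K$ such that for almost all $p$,
\[\la\xi_p,x_j\ra=D_jh_p,\qquad j=1,\ldots,b.\]
\end{lem}

\begin{proof}
Step 1: Let $\cP\subset H\otimes K$ be the subspace spanned by $\al$ and all its derivatives. Over $\C$ the Gauss--Manin connection is regular and has semisimple monodromy \cite[Th\'eor\`eme 4.2.6]{D2}. So there is a horizontal projector onto $\cP$ over $\C$. Such projectors are the solutions of a system of linear equations over $\Q$, and hence there is one over $\Q$. By functoriality it extends to $\bar H$. We obtain a horizontal decomposition $\bar H=\bar\cP\oplus\bar\cP'$, and a decomposition $V=V_1\oplus V'$ which is stable under $N$.

Step 2: We have $\al(0)\in V_1$ and $N^n\al(0)\neq0$. Since $N^n$ has rank one, it vanishes on $V'$. By Lemma \ref{limit}, this means that $\la v_0,V'\ra=0$. The map $s$ respects the decomposition and the pairing, so $\la e,\bar\cP'\ra=0$.

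Step 3: Write $x_j=D_j\al+x_j'$ with $x_j'\in\bar\cP'$, where $D_j$ acts through $\nabla$. Since $e$ is horizontal, Step 2 gives
\[\la e,x_j\ra=D_j\varpi.\]
After clearing the denominators of $D_j$, this is an identity in $\Z_p[[z]]$ for almost all $p$. Reduce it modulo $p$ and multiply by $\eps\varpi^{-p}$. This factor commutes with all derivations, so the lemma follows from \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{order}}
Take a chart at $E$, and let $a$ and $\al'$ be as in \eqref{alpha}. Choose $\eta'\in H_B$ with $\la\eta',\al'\ra=1$. Then $\nu^*\eta=u^{-a}\eta'$ modulo $F^1$. Let $\xi'$ be the reduction of $\Phi\eta'$ modulo $p$. By Proposition \ref{crys}(2) it is a section of $H_B/p$, and
\begin{equation}\label{xi}
\nu^*\xi_p=u^{-pa}\xi',\qquad \nu^*h_p=u^{-(p-1)a}\la\xi',\al'\ra.
\end{equation}

Step 1: The function $\la\xi',\al'\ra$ is regular. So \eqref{ram} and Lemma \ref{exponent} give
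\[\ord_{E'}h_p\geq-(p-1)\rho_E.\]

Step 2: We claim that $\xi'$ vanishes nowhere. The section $\Phi\al'$ of $H_B\otimes\hat A$ is divisible by $p^n$ after $u$ is inverted, because $\al'\in F^n$. Since $u$ is not a zero divisor in $A/p^n$, we have $\Phi\al'=p^n\zeta$ with $\zeta\in H_B\otimes\hat A$. Then
\[\la\Phi\eta',\zeta\ra=\sigma\la\eta',\al'\ra=1,\]
and the claim follows.

Step 3: Let $x'_1,\ldots,x'_b$ be a basis of $H_B$. Choose an integer $C_1$ such that each $u^{C_1}x'_k$ is a combination of the $\nu^*x_j$ with coefficients regular on $B$. Choose an integer $C_2$ such that each $t^{C_2}D_j$ is a polynomial in $t\partial_t,\partial_{w_2},\ldots,\partial_{w_m}$ with coefficients regular at the generic point of $E$. Both choices are made over $\Q$, and remain valid modulo almost all $p$. These derivations do not lower the order along $E'$. So Lemma \ref{derivative} gives
\[\ord_{E'}\la\xi_p,x_j\ra\geq\ord_{E'}h_p-C_2\quad\text{for all }j.\]
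By Step 2, some $\la\xi',x'_k\ra$ has order zero along the chosen component of $u=0$. For this $k$ we get from \eqref{xi}
\[-pa=\ord_u\la\nu^*\xi_p,x'_k\ra\geq-C_1+r(\ord_{E'}h_p-C_2).\]
Therefore
\[\ord_{E'}h_p\leq-p\rho_E+C_1/r+C_2,\]
which is the second inequality of the theorem.

Step 4: Suppose that $m=1$. The Picard--Fuchs operator annihilates $\varpi$. By \eqref{key}, its reduction annihilates $h_p$. So $\ord_{E'}h_p$ is a root of the indicial polynomial modulo $p$. The local exponents are rational by the monodromy theorem. Hence $\ord_{E'}h_p+p\rho_E$ is congruent modulo $p$ to one of them, say $\lambda$. By Steps 1 and 3, the number $\ord_{E'}h_p+p\rho_E-\lambda$ belongs to a finite subset of $\Q$ which is independent of $p$. For large $p$ it must be zero. \qed

\section{An application to truncated periods and Lucas congruences}

\begin{proof}[Proof of Theorem \ref{criterion}]
By \eqref{key} we have
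\begin{equation}\label{lucas}
\varpi(z)=\eps h_p(z)\,\varpi(z_1^p,\ldots,z_m^p)\quad\text{in }\F_p[[z]].
\end{equation}
So $\eps h_p\equiv\varpi$ modulo $(z_1^p,\ldots,z_m^p)$. It follows that $h_p=\pm\varpi_{<p}$ if and only if $h_p$ is a polynomial of total degree at most $p-1$.

The Lucas congruences say that $\varpi(z)/\varpi(z_1^p,\ldots,z_m^p)$ equals $\sum a_kz^k$ modulo $p$, the sum being over $k\in\{0,\ldots,p-1\}^m$. By \eqref{lucas}, they hold if and only if $h_p$ is a polynomial of degree at most $p-1$ in each variable.

Take $P=\PP^m$ in the first case and $P=(\PP^1)^m$ in the second. For each of the finitely many components $E$ of $P\setminus U$, put $d_E=0$ if $E$ meets $\A^m$, and $d_E=1$ otherwise. Since $h_p$ is regular on $U$, the condition on $h_p$ is in both cases
\begin{equation}\label{cond}
\ord_{E'}h_p\geq-(p-1)d_E\quad\text{for all }E\text{ and }E'.
\end{equation}
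If $\rho_E\leq d_E$ for all these $E$, then \eqref{cond} holds for almost all $p$ by the first inequality of Theorem \ref{order}. If $\rho_E>d_E$ for some $E$, then \eqref{cond} fails for almost all $p$ by the second inequality. Divisors which meet $U$ have $\rho_E=0$, so the theorem follows.
\end{proof}

\begin{rem}
Suppose that $\rho_E\leq0$ for all $E\subset\A^m$, and let $\rho_\infty$ be the value at the hyperplane at infinity. Then the same proof gives a corrected form of (T), with no condition on $\rho_\infty$. Namely, $(\frac Dp)h_p$ is the truncation of $\varpi(z)/\varpi(z_1^p,\ldots,z_m^p)$ at degree $(p-1)\rho_\infty$.
\end{rem}

Now let $m=1$, and put
\[d=\sum_{s\in\PP^1(\C)}\rho_s.\]
By Lemma \ref{exponent}, this is the parabolic degree of the Hodge line bundle. Multiplying $\al$ by a rational function adds a principal divisor to $\sum\rho_s[s]$. So $d$ depends neither on $\al$ nor on the coordinate on $\PP^1$. Theorem \ref{criterion} gives

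\begin{cor}\label{one}
Let $m=1$.
\begin{enumerate}
\item Suppose that the smallest exponent of the Picard--Fuchs operator is $0$ at every finite point. Then {\rm(T)} and the Lucas congruences hold for almost all $p$ if and only if the smallest exponent at $\infty$ is at most $1$.
\item If $d>1$, then {\rm(T)} and the Lucas congruences fail for almost all $p$, for every choice of the coordinate $z$ and of the form $\al$ satisfying {\rm(M1)} and {\rm(M2)}.
\end{enumerate}
\end{cor}

\appendix

\section{Some examples with one parameter}

\textbf{The Legendre family.} Let $y^2=x(x-1)(x-z)$ and $\al=dx/y$. The residues of $\al$ at the node of the fiber $z=0$ are $\pm\sqrt{-1}$, so $D=-1$. The exponents are $(0,0)$ at $0$ and $1$, and $(\frac12,\frac12)$ at $\infty$. We recover the classical formula $h_p=(-1)^{(p-1)/2}\varpi_{<p}$, together with $\deg h_p=(p-1)/2$.

\bigskip

\textbf{Elliptic curves with a point of order $7$.} The universal curve is
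\[y^2+(1+z-z^2)xy+(z^2-z^3)y=x^3+(z^2-z^3)x^2.\]
Its discriminant is $z^7(z-1)^7(z^3-8z^2+5z+1)$. Let $\al$ be the standard invariant differential. All singular fibers over $\A^1$ are nodal cubics, so (M1)--(M3) hold and $\rho_s=0$ for finite $s$. The substitution $x=z^4x'$, $y=z^6y'$ gives a model with a nodal fiber at $\infty$, and $\al=z^{-2}\al'$. Hence $d=\rho_\infty=2$. By Corollary \ref{one}, assertion (T) fails for almost all $p$, and no change of $z$ or $\al$ restores it. For instance, $h_3=1+2z+z^4$.

\bigskip

\textbf{Mirror quintics.} In the usual coordinate $t$ we have $\varpi=\sum_k\frac{(5k)!}{k!^5}t^k$. The exponents are $(0,0,0,0)$ at $0$, $(0,1,1,2)$ at $5^{-5}$, and $(\frac15,\frac25,\frac35,\frac45)$ at $\infty$. So (T) holds, and Theorem \ref{order} gives $\deg h_p=\lfloor p/5\rfloor$, in agreement with \cite{CEM}.

Now substitute $t=G(z)$, where $G\in\Q[z]$ has degree $k$ and a simple zero at $0$. We obtain a family of smooth Calabi--Yau threefolds with $h^{2,1}=1$ which satisfies (M1)--(M3). It has $\rho_s=0$ for finite $s$, and $\rho_\infty=k/5$. Thus (Q) holds for every $k$, while (T) holds exactly when $k\leq5$. In particular, failure of the Lucas congruences does not by itself prevent an operator from coming from such threefolds.

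\bigskip

\textbf{K3 surfaces of Picard number $19$.} Let $k\geq2$, and consider K3 surfaces polarized by the lattice $\mathrm{II}_{1,17}\oplus\la-2k\ra$. Their moduli space is the quotient of the upper half plane by the Fricke group $\Gamma_0(k)^+$ \cite{Do}. Suppose that $X\to U$ is a family of such surfaces which satisfies (M1) and (M2), and whose period map is birational.

The periods of $\al$ are then $\phi(\tau)$ times the polynomials in $\tau$ of degree at most $2$, where $\phi^2$ is a meromorphic modular form of weight $4$. The number $\rho_s$ is half the order of $\phi^2$ at $s$. So the valence formula gives
\[d=\frac k{12}\prod_{\ell\mid k}\Big(1+\frac1\ell\Big),\]
the product being over primes $\ell$. By Corollary \ref{one}, assertion (T) can hold only when $k\leq9$ or $k=11$. These are the levels attached in \cite{Go} to the Fano threefolds of Picard number one and index one.

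\end{document}
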